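# The dimensional threshold for two-point patterns on curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruce and Pramanik proved that every Borel subset of $\mathbb R^d$ of sufficiently small codimension has a nonzero difference on any given curve of type $N$ at the origin. We show that the optimal codimension lies between $1/(9dN)$ and $1/N$. For each individual arc we determine it up to a factor $9d$. For the parabola we show that the threshold dimension lies between $1.75$ and $1.7502$, which disproves the value $3/2$ conjectured by Kuca, Orponen and Sahlsten. For the union of the parabolas $y=x^2$ and $y=2x^2$, the threshold is exactly $7/4$.

## 1. Introduction

Throughout, $d\ge2$ and $\dim$ is Hausdorff dimension. A set $K$ *avoids* $\mathcal C\subseteq\mathbb R^d$ if $(K-K)\cap\mathcal C\subseteq\{0\}$. Put
$$\varepsilon(\mathcal C)=d-\sup\{\dim K:\ K\subseteq\mathbb R^d\text{ is Borel and avoids }\mathcal C\}.$$
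This quantity increases with $\mathcal C$ and is invariant under invertible linear maps. It depends only on the part of $\mathcal C$ near the origin, since $K$ can be cut into countably many pieces of small diameter.

A smooth map $\Phi$ from an interval to $\mathbb R^d$, with $\Phi(0)=0$, has *finite type* if $u\cdot\Phi$ vanishes to finite order at $0$ for every $u\neq0$. Exactly $d$ *orders* $n_1<\dots<n_d$ then occur, and $n_d$ is the *type* of $\Phi$. After a linear change of coordinates [BP, Lemma 2.1],
$$\Phi(t)=\big(t^{n_1}\phi_1(t),\dots,t^{n_d}\phi_d(t)\big)\tag{1}$$
with $\phi_i$ smooth and $\phi_i(0)=1$. A smooth curve has type $N$ at the origin if $N$ is the least type of such a map into it. Let $\varepsilon_{d,N}$ be the infimum of $\varepsilon(\mathcal C)$ over these curves.

### Previous results

- Kuca, Orponen and Sahlsten [KOS] proved that $0<\varepsilon(\mathcal P)\le1/2$ for the parabola $\mathcal P=\{(t,t^2):t\in\mathbb R\}$, with no numerical lower bound. They conjectured that $\varepsilon(\mathcal P)=1/2$.
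- Bruce and Pramanik [BP, Theorems 1.1 and 1.5] proved that $\varepsilon_{d,N}>0$. The constant produced by their proof is smaller than $2^{-N^2}$.
- For graph-like curves they also showed that $\varepsilon(\mathcal C)\le\max\{(d-1)n_1/n_d,\ d-n_d/n_1\}$ [BP, Proposition 4.2].

The spectral gap method of these papers has since been extended to three-point patterns [Z, CLS]. I know of no improvement to the bounds above.

### New results

**Theorem 1.** Let $I=[0,1]$ or $[-1,1]$. Let $\Phi:I\to\mathbb R^d$ be smooth and of finite type, with $\Phi(0)=0$ and orders $n_1<\dots<n_d$. Let $\mathcal C=\Phi(I)$.

(a) We have $\displaystyle\varepsilon(\mathcal C)\ge\frac{n_1}{9d\,n_d}$.

(b) If $\Phi$ vanishes only at $0$, then $\displaystyle\varepsilon(\mathcal C)\le\frac1{n_d}\min\Big\{n_1,\ \frac3{1/n_1+\dots+1/n_d}\Big\}$.

For fixed $d$, the true order of $\varepsilon(\mathcal C)$ is therefore $n_1/n_d$. The factor $1/d$ in (a) is also necessary: when $n_d\le2n_1$, the theorem gives $1/(18d)\le\varepsilon(\mathcal C)\le3/d$. For $d=2$, part (b) is the bound of [BP]. For $d\ge3$ it is stronger.

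**Corollary 2.** For all $N\ge d$,
$$\frac1{9dN}\le\varepsilon_{d,N}\le\frac1N\min\Big\{1,\frac3{\log d}\Big\}.$$

The lower bound follows from (a). For the upper bound, apply (b) to $(t,t^2,\dots,t^{d-1},t^N)$. This curve has type exactly $N$, because on it the last coordinate is the $N$th power of the first.

**Theorem 3.**

(a) Let $\Phi:[-1,1]\to\mathbb R^2$ be smooth and vanish exactly at $0$, with $\det(\Phi'(0),\Phi''(0))\ne0$. Then
$$0.2498\le\varepsilon\big(\Phi([-1,1])\big)\le\tfrac14 .$$
In particular, these bounds hold for $\varepsilon(\mathcal P)$.

(b) If $\mathcal P'=\{(t,2t^2):t\in\mathbb R\}$, then $\varepsilon(\mathcal P\cup\mathcal P')=\tfrac14$.

So every planar Borel set of dimension greater than $1.7502$ contains a pair $x,\ x+(t,t^2)$ with $t\ne0$, while there are compact sets of dimension arbitrarily close to $7/4$ with no such pair.

It is also asked in [KOS] whether parabolic Hausdorff dimension greater than $2$ forces such a pair. The answer is no, because that dimension is at least $2\dim K-1$.

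Two gaps remain. I expect that $\varepsilon(\mathcal P)=1/4$, but I do not prove it. The dependence of $\varepsilon_{d,N}$ on $d$ is also not determined.

### Methods

For the lower bounds on $\varepsilon$ (Sections 2–4), we put the weight $t^{\alpha-1}dt$ on the curve and show that its Fourier transform has positive real part at all large frequencies. This is a fractal form of the Delsarte–Hoffman method, or of the van der Corput property [KM]. For polynomial curves and sets of positive density, that method was used in [BM].

For the upper bounds (Sections 5–6), we iterate randomly translated finite configurations in the anisotropic boxes of [KOS, BP]. The configuration for the parabola comes from Pohoata's trace-zero construction for the minimal distance problem [P], which builds on [HPVZ]. A self-affine iteration was used for that problem in [LZ].

## 2. A positivity criterion

Fix $n_1<\dots<n_d$, and write
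$$D_rx=(r^{n_1}x_1,\dots,r^{n_d}x_d),\qquad \rho(\xi)=\max_i|\xi_i|^{1/n_i}.$$
An *arc* is a map $\Phi:[0,t_0]\to\mathbb R^d$ of the form (1), where the $\phi_i$ are now only required to be smooth and nowhere zero. Its *model* is $\gamma(t)=(\phi_i(0)t^{n_i})_i$, $t\ge0$. A two-sided curve gives two arcs, $\Phi(t)$ and $\Phi(-t)$.

Fix $0<\alpha<n_1/d$. For $\xi\ne0$ define the improper integral
$$F_\gamma(\xi)=\int_0^\infty e^{i\xi\cdot\gamma(t)}t^{\alpha-1}\,dt .$$

**Lemma 4.** The function $F_\gamma$ is well defined and continuous on $\mathbb R^d\setminus\{0\}$, and $F_\gamma(D_r\xi)=r^{-\alpha}F_\gamma(\xi)$ for $r>0$. If $t_0$ is small enough, then
$$\Big|\int_\tau^{t_0}e^{i\xi\cdot\Phi(t)}t^{\alpha-1}dt\Big|\le C\min\{1,\rho(\xi)^{-\alpha}\}\qquad(0\le\tau\le t_0),\tag{2}$$
$$\int_0^{t_0}e^{i\xi\cdot\Phi(t)}t^{\alpha-1}dt=F_\gamma(\xi)+o\big(\rho(\xi)^{-\alpha}\big)\qquad(|\xi|\to\infty).\tag{3}$$

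*Proof.* Write $\rho=\rho(\xi)$. As $r\to0$, the maps $\Phi_r(s)=D_r^{-1}\Phi(rs)$ tend to $\gamma$ in $C^{d+1}[\frac12,1]$. The determinant of $\gamma'(s),\dots,\gamma^{(d)}(s)$ is a power of $s$ times
$$\prod_i n_i\phi_i(0)\prod_{i<j}(n_j-n_i)\ne0 .$$
So if $t_0$ is small, then for all $r\le t_0$ and all unit vectors $\omega$, the phase $\psi=\omega\cdot\Phi_r$ satisfies $\|\psi\|_{C^{d+1}}\le C$ and $\max_{1\le k\le d}|\psi^{(k)}|\ge2c>0$ on $[\frac12,1]$.

Split $[\frac12,1]$ into boundedly many intervals, on each of which some $|\psi^{(k)}|$ is at least $c$. Apply van der Corput's lemma [S, Ch. VIII, §1.2] if $k\ge2$, and integrate by parts if $k=1$. When $r\rho\ge1$ we have $|D_r\xi|\ge(r\rho)^{n_1}$. Hence, for every interval $J\subseteq[r/2,r]$,
$$\Big|\int_Je^{i\xi\cdot\Phi(t)}t^{\alpha-1}dt\Big|\le Cr^\alpha|D_r\xi|^{-1/d}\le C\rho^{-\alpha}(r\rho)^{\alpha-n_1/d}.$$
Summing over dyadic $r$ gives, for $R\ge1$ and every interval $J\subseteq[R/\rho,t_0]$,
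$$\Big|\int_Je^{i\xi\cdot\Phi(t)}t^{\alpha-1}dt\Big|\le CR^{\alpha-n_1/d}\rho^{-\alpha}.\tag{4}$$

The same proof gives (4) for $\gamma$ and all bounded intervals $J\subseteq[R/\rho,\infty)$. So the integral defining $F_\gamma$ converges locally uniformly. Homogeneity follows by a change of variable. Estimate (2) follows from (4) with $R=1$ and the trivial bound.

Finally, for $t\le R/\rho$ we have $|\xi\cdot(\Phi(t)-\gamma(t))|\le CR^{n_d+1}/\rho$. For large $\rho$, the error in (3) is therefore at most
$$C\rho^{-\alpha}\big(R^{\alpha-n_1/d}+R^{n_d+1+\alpha}/\rho\big).$$
Let $\rho\to\infty$ and then $R\to\infty$. ∎

**Proposition 5.** Suppose that $\mathcal C$ contains finitely many arcs $\Phi^j$ with orders $n_1,\dots,n_d$ and models $\gamma^j$. If $0<\alpha<n_1/d$ and
$$\sum_j\operatorname{Re}F_{\gamma^j}(\xi)>0\qquad\text{for all }\xi\ne0,$$
then $\varepsilon(\mathcal C)\ge\alpha/n_d$.

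*Proof.* Put $\beta=\alpha/n_d$ and take $t_0$ small. Let $\nu_\tau$ be the sum of the images under the $\Phi^j$ of the measure $t^{\alpha-1}dt$ on $[\tau,t_0]$. Let $m_\tau(\xi)=\int\cos(\xi\cdot z)\,d\nu_\tau(z)$.

For $|\xi|\ge1$ we have $c|\xi|^{1/n_d}\le\rho(\xi)\le|\xi|^{1/n_1}$. So (2) gives
$$|m_\tau(\xi)|\le C(1+|\xi|)^{-\beta}\qquad\text{uniformly in }\tau.\tag{5}$$
By homogeneity and compactness, $\sum_j\operatorname{Re}F_{\gamma^j}\ge c\rho^{-\alpha}$. By (3), and since $\alpha<n_1$, there are $R_0,c_0>0$ such that
$$m_0(\xi)\ge c_0|\xi|^{-1}\qquad(|\xi|\ge R_0).\tag{6}$$

Suppose that a Borel set $K$ with $\dim K>d-\beta$ avoids $\mathcal C$. By Frostman's lemma and the Fourier formula for Riesz energy [M, Chs. 2–3], there is a probability measure $\mu$, with compact support in $K$, such that
$$\int|\widehat\mu(\xi)|^2|\xi|^{-\beta}d\xi<\infty .$$
Here $\widehat\mu(\xi)=\int e^{-i\xi\cdot x}d\mu(x)$. By restricting and renormalising, we may assume that the support has diameter at most any prescribed $h>0$.

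For $\tau>0$, the compact sets $\operatorname{supp}\nu_\tau$ and $\operatorname{supp}\mu-\operatorname{supp}\mu$ are disjoint. Hence, as $\delta\to0$,
$$\int|\widehat\mu|^2m_\tau e^{-\delta|\xi|^2}d\xi=\Big(\frac\pi\delta\Big)^{d/2}\iiint e^{-|z-x+y|^2/(4\delta)}\,d\mu(x)\,d\mu(y)\,d\nu_\tau(z)\longrightarrow0 .$$
By (5), dominated convergence applies, first as $\delta\to0$ and then as $\tau\to0$. Thus $\int|\widehat\mu|^2m_0\,d\xi=0$.

On the other hand, $|\widehat\mu(\xi)|^2\ge\cos1>\frac12$ for $|\xi|\le1/h$. So (5) and (6) give
$$\int|\widehat\mu|^2m_0\,d\xi\ge-C R_0^d+\frac{c_0}2\int_{R_0\le|\xi|\le1/h}\frac{d\xi}{|\xi|}.$$
The constants do not depend on $\mu$, so this is positive for small $h$. This is a contradiction. ∎

## 3. Proof of Theorem 1(a)

We need a positivity statement that is uniform in the exponents. The uniformity comes from the following comparison lemma, which is of a classical type for Müntz systems. The use of the Harish-Chandra–Itzykson–Zuber formula to compare generalised Vandermonde determinants follows [KT].

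**Lemma 6.** Let $0\le\kappa_1<\dots<\kappa_d$, let $f(s)=\sum_ic_ie^{\kappa_is}$, and let $s_0<s_1<\dots<s_d$. Then
$$|f(s_0)|\le\sum_{j=1}^d|f(s_j)|\prod_{\substack{1\le k\le d\\k\ne j}}\frac{s_k-s_0}{|s_k-s_j|}.$$

*Proof.* Let $\Delta$ denote the Vandermonde product, and let $dU$ be Haar probability measure on the unitary group. The Harish-Chandra–Itzykson–Zuber formula [IZ] states that
$$\det(e^{\kappa_is_k})_{i,k=1}^d=\frac{\Delta(\kappa)\Delta(s)}{1!\,2!\cdots(d-1)!}\int_{U(d)}\exp\Big(\sum_{i,k}\kappa_is_k|U_{ik}|^2\Big)dU .$$
The integral is positive and nondecreasing in each $s_k$.

By Cramer's rule, $f(s_0)=\sum_j\theta_jf(s_j)$, where $\theta_j$ is the determinant with $s_j$ replaced by $s_0$, divided by the original determinant. Since $s_0<s_j$, the number $|\theta_j|$ is at most the absolute value of the corresponding ratio of Vandermonde products. This is the stated product. ∎

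**Lemma 7.** Let $P(u)=\sum_{i=1}^d\xi_iu^{m_i}$, with $\xi\in\mathbb R^d\setminus\{0\}$ and real exponents $9d\le m_1<\dots<m_d$. Then
$$\int_0^\infty\cos P(u)\,du>0 .$$

*Proof.* Put $Q=P'$. The function $\Lambda\mapsto\Lambda\,|\{u>0:|Q(u)|\le\Lambda\}|$ is continuous and increases from $0$ to $\infty$, so it takes the value $25d$. Replacing $P(u)$ by $P(\ell u)$ for a suitable $\ell>0$, we may therefore assume that
$$E=\{u>0:|Q(u)|\le25d\}\quad\text{has measure }1 .$$

*The integral off $E$.* By Descartes' rule, $Q'$ has at most $d-1$ positive zeros. So $(0,\infty)\setminus E$ splits into at most $2d$ intervals on which $Q$ is monotone and of one sign. On each of them, integration by parts gives $|\int e^{iP}|\le2/(25d)$. Their total contribution is at most $4/25$ in absolute value.

*The phase is small on $(0,3/5]$.* For $1\le j\le d$, let $u_j$ be the least number with
$$|E\cap(0,u_j]|=\frac9{10}+\frac{j-1}{10(d-1)}.$$
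Then $u_j\in E$, $u_j\ge\frac9{10}$, and $|u_k-u_j|\ge\frac{|k-j|}{10(d-1)}$.

Fix $0<u\le\frac35$ and put $w_j=u_j/u>1$. Lemma 6, applied to $f(s)=e^{-(9d-1)s}Q(e^s)$, gives
$$|Q(u)|\le25d\sum_jw_j^{-(9d-1)}\prod_{k\ne j}\frac{\log(u_k/u)}{|\log(u_k/u_j)|}.\tag{7}$$
We have
$$\frac{\log x-\log y}{x-y}=\int_0^1\frac{d\theta}{\theta x+(1-\theta)y},\qquad \theta u_j+(1-\theta)u_k\le w_j\big(\theta u+(1-\theta)u_k\big).$$
It follows that
$$\frac{\log(u_k/u)}{|\log(u_k/u_j)|}\le w_j\frac{u_k-u}{|u_k-u_j|}\le w_j\Big(1+\frac{u(w_j-1)}{|u_k-u_j|}\Big)\le\frac{d-1}{|k-j|}\,w_j(6w_j-5).$$
Also $6w-5\le\frac95w^2$ for all real $w$, and
$$\sum_j\prod_{k\ne j}\frac{d-1}{|k-j|}=\frac{(2(d-1))^{d-1}}{(d-1)!}\le(2e)^{d-1}.$$
Insert these bounds in (7). Since $18e/5<10$ and $10(2/3)^6<1$, we obtain
$$|Q(u)|\le25d\cdot10^{d-1}\Big(\frac{10u}9\Big)^{6d}\le\frac{5d}2\Big(\frac{5u}3\Big)^{6d}.$$
Hence $(0,\frac35]\subseteq E$. Integrating from $P(0)=0$ shows that $|P|\le\frac14$ there, so that $\cos P\ge\frac{31}{32}$.

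The rest of $E$ has measure $\frac25$. Therefore
$$\int_0^\infty\cos P\ge\frac35\cdot\frac{31}{32}-\frac25-\frac4{25}=\frac{17}{800}>0 .\qquad∎$$

To prove Theorem 1(a), put $\Phi$ in the form (1) and take $\alpha=n_1/(9d)$. The substitution $u=t^\alpha$ gives
$$\operatorname{Re}F_\gamma(\xi)=\frac1\alpha\int_0^\infty\cos\Big(\sum_i\xi_iu^{n_i/\alpha}\Big)du .$$
This is positive by Lemma 7, so Proposition 5 applies. ∎

## 4. The lower bounds in Theorem 3

Here $(n_1,n_2)=(1,2)$. After a linear change of coordinates, the curve in Theorem 3(a) contains two arcs with models $(\pm t,t^2)$. Let
$$0.2498\le a<\tfrac14,\qquad b=\tfrac12-a,\qquad\alpha=2a .$$
The sum in Proposition 5 for these two arcs is
$$T(\xi,\eta)=\int_{\mathbb R}\cos(\xi t+\eta t^2)\,|t|^{2a-1}dt .$$
It suffices to prove the following for all $(\xi,\eta)\ne0$.

- **(A)** $T(\xi,\eta)>0$ when $a=0.2498$.
- **(B)** $T(\xi,\eta)+T(\xi,2\eta)>0$ for every $a\in[0.2498,\frac14)$.

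Since $T(\xi,0)=2\Gamma(2a)\cos(\pi a)|\xi|^{-2a}>0$ and $T$ is even in each variable, we may assume that $\eta>0$.

### A formula for $T$

For $\operatorname{Re}w>0$,
$$\int_{\mathbb R}e^{-wt^2+i\xi t}|t|^{2a-1}dt=\frac{\sqrt\pi}{\Gamma(b)}\,w^{-a}\int_0^1e^{-\xi^2u/(4w)}u^{a-1}(1-u)^{b-1}du .$$
Indeed, both sides expand as $\sum_k(-\xi^2)^k\Gamma(a+k)w^{-a-k}/(2k)!$. Take $w=\delta-i\eta$ and let $\delta\to0$. By Abel's theorem for improper integrals,
$$T(\xi,\eta)=\frac{\sqrt\pi}{\Gamma(b)}\,\eta^{-a}\,W\Big(\frac{\xi^2}{4\eta}\Big),\qquad W(y)=\int_0^1\cos\Big(yu-\frac{\pi a}2\Big)u^{a-1}(1-u)^{b-1}du.\tag{8}$$

**Lemma 8.** $W(y)>0$ for $0\le y\le\pi$.

*Proof.* If $y\le\pi a$, the integrand is positive. Otherwise $\theta=(y-\pi a)/2$ lies in $(0,\pi/2)$. With $v=u-\frac12$, the cosine equals
$$\cos\theta\cos(yv)-\sin\theta\sin(yv).$$
The first term is positive for $|v|<\frac12$. Since $a<b$, the weight $g(u)=u^{a-1}(1-u)^{b-1}$ satisfies $g(u)\le g(1-u)$ for $u\ge\frac12$. Hence $\int_0^1\sin(yv)g(u)\,du\le0$, and the lemma follows. ∎

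### Large $y$

Let $S_c$ be a Gamma random variable, with density $s^{c-1}e^{-s}/\Gamma(c)$. For $y>0$ put
$$h_c(y)=\mathbb E\,(1+iS_c/y)^{-c-1/2}.$$
In the integral $\int_0^1e^{iyu}u^{a-1}(1-u)^{b-1}du$, move the contour to the rays $u=is/y$ and $u=1+is/y$, $s>0$. The integral becomes
$$\Gamma(a)y^{-a}e^{i\pi a/2}\,\overline{h_a(y)}+\Gamma(b)y^{-b}e^{iy-i\pi b/2}\,h_b(y).$$
Multiplying by $e^{-i\pi a/2}$ and taking real parts gives
$$V(y):=\frac{y^aW(y)}{\Gamma(a)}=\operatorname{Re}h_a(y)+\frac{\operatorname{Re}\big(e^{i(y-\pi/4)}h_b(y)\big)}{r(y)},\qquad r(y)=\frac{\Gamma(a)}{\Gamma(b)}\,y^{b-a}.\tag{9}$$

The function $\Gamma'/\Gamma$ is concave. Its value at $\frac14=\frac{a+b}2$ is $-\gamma_0-\frac\pi2-3\log2<-4.22$, where $\gamma_0$ is Euler's constant. So $\log(\Gamma(a)/\Gamma(b))\ge4.22(b-a)$, and
$$r(y)\ge1+(b-a)(4.22+\log y).\tag{10}$$

Since $(1+ix)^{-c}=\mathbb Ee^{-ixS_c}$, we have $h_c(y)=\mathbb Ee^{-iZ_c/y}$, where $Z_c$ is the product of independent Gamma variables with parameters $c$ and $c+\frac12$. Its first two moments are
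$$\mathbb EZ_c=c(c+\tfrac12),\qquad\mathbb EZ_c^2=c(c+1)(c+\tfrac12)(c+\tfrac32).$$
Thus $\mathbb EZ_a\le\frac3{16}$, $\mathbb EZ_a^2\le\frac{105}{256}$, $\mathbb EZ_b\le0.188$, and $\mathbb EZ_b-\mathbb EZ_a=b-a$. By additivity of the Gamma laws, we can couple the variables so that $Z_a\le Z_b$. Therefore
$$\operatorname{Re}h_a\ge1-\frac{0.206}{y^2},\quad|\operatorname{Im}h_a|\le\frac3{16y},\quad|h_b-h_a|\le\frac{b-a}y,\quad|h_b-1|\le\frac{0.188}y.\tag{11}$$

**Proof of (A).** Here $b-a=0.0004$. By Lemma 8 we may assume that $y\ge\pi$. Then (10) and (11) give
$$r-1\ge5.36(b-a),\qquad\operatorname{Re}h_a\ge0.979,\qquad|\operatorname{Im}h_a|\le0.06 .$$
Using $|h_a|\le\operatorname{Re}h_a+(\operatorname{Im}h_a)^2/(2\operatorname{Re}h_a)$, we find
$$\begin{aligned}rV\ \ge\ r\operatorname{Re}h_a-|h_b|\ &\ge\ (r-1)\operatorname{Re}h_a-\frac{(\operatorname{Im}h_a)^2}{2\operatorname{Re}h_a}-|h_b-h_a|\\&\ge\ 0.00209-0.00184-0.00013\ >\ 0 .\qquad∎\end{aligned}$$

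**Proof of (B).** Put $y=\xi^2/(8\eta)$. If $y\le\pi/2$, both terms are positive by Lemma 8.

Otherwise, by (8), their sum is a positive multiple of $V(2y)+V(y)$. For $y\ge1$ we have $r(y)\ge1$, so (9) and (11) give
$$V(y)\ge1+\min\{0,\cos(y-\tfrac\pi4)\}-\frac{0.188}y-\frac{0.206}{y^2}.$$
If $\cos(y-\frac\pi4)<-1/\sqrt2$, then $y\in(\pi,\frac{3\pi}2)$ modulo $2\pi$, and so $\cos(2y-\frac\pi4)>-1/\sqrt2$. At least one of the two cosines is therefore at least $-1/\sqrt2$. For $y\ge\pi/2$ this gives
$$V(y)+V(2y)\ge1-\frac1{\sqrt2}-\frac{0.282}y-\frac{0.2575}{y^2}\ge0.292-0.180-0.105>0 .\qquad∎$$

Proposition 5 now gives $\varepsilon\ge0.2498$ in Theorem 3(a). Letting $a\uparrow\frac14$, it gives $\varepsilon\ge\frac14$ in Theorem 3(b).

*Remark.* At $a=b=\frac14$, formula (9) shows that $V(5\pi/4)=0$ and $V'(5\pi/4)=\operatorname{Im}h_{1/4}(5\pi/4)<0$. So $V$ takes negative values for all $a$ close enough to $\frac14$. Proposition 5 alone therefore cannot prove that $\varepsilon(\mathcal P)=\frac14$.

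## 5. From finite configurations to avoiding sets

Suppose that, near the origin, $\mathcal C$ is contained in finitely many arcs with orders $n_1,\dots,n_d$. Let $\mathcal C_0$ be a set containing their models. For an integer $M\ge2$, put
$$B_M=\mathbb Z^d\cap\prod_i[0,M^{n_i}).$$
Call $A\subseteq B_M$ *free* if $a-a'+[-1,1]^d$ is disjoint from $\mathcal C_0$ for all distinct $a,a'\in A$.

**Proposition 9.** Let $0<\alpha<n_d$ and $c>0$. Suppose that for arbitrarily large $M$ there is a free set $A\subseteq B_M$ with $|A|\ge cM^{-\alpha}|B_M|$. Then $\varepsilon(\mathcal C)\le\alpha/n_d$.

*Proof.* Fix $\beta\in(\alpha/n_d,1)$ and $\sigma\in(0,d-\beta)$. Choose $M$ and a free set $A$ with
$$p:=2^{-d}|A|/|B_M|\ge M^{-\beta n_d}.$$
Let $\omega$ be uniformly distributed in $\mathbb Z^d\cap\prod_i[-M^{n_i},M^{n_i})$. Each point of $B_M$ belongs to $A+\omega$ with probability exactly $p$.

*Construction.* The cells of level $k$ are the boxes $D_{M^{-k}}(z+[0,1)^d)$, $z\in\mathbb Z^d$, that lie in $[0,1)^d$. The children of such a cell are $D_{M^{-k-1}}(D_Mz+b+[0,1)^d)$, $b\in B_M$.

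Give every cell an independent copy of $\omega$. Retain the cell of level $0$. In each retained cell, retain the children with $b\in A+\omega$. Let $K_k$ be the union of the retained cells of level $k$, and put
$$f_k=p^{-k}1_{K_k},\qquad K=\bigcap_k\overline{K_k}.$$

*Dimension.* We use the standard second moment method. Clearly $\mathbb E\int f_k=1$.

Suppose that the smallest cell containing both $x$ and $y$ has level $l$. For $k>l$, both points lie in $K_k$ with probability at most $p^{l+1}p^{2(k-l-1)}$. For $k\le l$ the probability is $p^k$. Since $|x_d-y_d|\le M^{-ln_d}$, in both cases
$$\mathbb E f_k(x)f_k(y)\le p^{-l-1}\le p^{-1}|x_d-y_d|^{-\beta}.$$
The function $|z|^{-\sigma}|z_d|^{-\beta}$ is locally integrable, because $\beta<1$ and $\sigma+\beta<d$. So the energies
$$I_\sigma(f_k)=\iint|x-y|^{-\sigma}f_k(x)f_k(y)\,dx\,dy$$
have bounded expectations. Also $(\int f_k)^2\le d^{\sigma/2}I_\sigma(f_k)$.

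By the Paley–Zygmund and Markov inequalities, for a large constant $C$ the events
$$\Big\{\int f_k\ge\tfrac12,\ \ I_\sigma(f_k)\le C\Big\}$$
have probabilities bounded away from zero. So with positive probability infinitely many of them occur. Fix such an outcome. A weak limit of the corresponding measures $f_k\,dx$ is a nonzero measure on $K$ with finite $\sigma$-energy. Hence $\dim K\ge\sigma$.

*Avoidance.* The set
$$\Omega=\bigcup_{a,a'\in A,\ a\ne a'}\big(a-a'+[-1,1]^d\big)$$
is compact and disjoint from $\mathcal C_0$. By König's lemma, each point of $K$ lies in the closures of an infinite nested chain of retained cells. For distinct $x,y\in K$, the two chains first differ at some level $k$, and then $D_{M^k}(x-y)\in\Omega$.

Suppose that $K-K$ contains nonzero points of $\mathcal C$ tending to $0$. After passing to a subsequence, they have the form $\Phi(t_m)$ for a single arc $\Phi$, with $t_m\to0$. There are $r_m>0$ with
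$$D_{r_m}\Phi(t_m)=\big((r_mt_m)^{n_i}\phi_i(t_m)\big)_i\in\Omega .$$
Thus $r_mt_m$ is bounded. A subsequence of these points then converges to a point of $\Omega$ on the model of $\Phi$, which is impossible.

So $K$ avoids the part of $\mathcal C$ near the origin, and $\varepsilon(\mathcal C)\le d-\sigma$. Let $\sigma\uparrow d-\beta$ and $\beta\downarrow\alpha/n_d$. ∎

## 6. The upper bounds

### 6.1. Proof of Theorem 1(b)

Put $\Phi$ in the form (1). Since $\Phi$ vanishes only at $0$, Section 5 applies with $\mathcal C_0=\gamma(\mathbb R)$, where $\gamma(t)=(t^{n_1},\dots,t^{n_d})$.

**The first bound.** Take $A=B_M\cap(\{0\}\times(3\mathbb Z)^{d-1})$. Suppose that $\gamma(t)\in a-a'+[-1,1]^d$ for distinct $a,a'\in A$. The first coordinate forces $|t|\le1$, while another coordinate forces $|t|>1$. So $A$ is free. Since $|A|\ge3^{1-d}M^{-n_1}|B_M|$, Proposition 9 gives $\varepsilon(\mathcal C)\le n_1/n_d$.

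**The second bound.** Put $H=\sum_i1/n_i$ and $R=e^H$. We may assume that $3/H<n_1$.

We first find a linear form that is nearly constant on a long piece of $\gamma$. Let $X$ be a sum of independent exponential random variables with rates $n_1,\dots,n_d$, so that $\mathbb EX=H$. By partial fractions in the Laplace transform,
$$G(s):=\Pr(X>s)=\sum_ic_ie^{-n_is}\qquad(s\ge0)$$
for some real $c_i$.

The function $G$ is log-concave, since it is a convolution of log-concave functions. Also $G(X)$ is uniform on $(0,1)$. Jensen's inequality gives $\log G(H)\ge\mathbb E\log G(X)=-1$, which is Grünbaum's inequality.

So the linear form $\ell(x)=0.7\sum_ic_ix_i$ satisfies $\ell(\gamma(t))\in[0.257,\,0.7]$ for $1/R\le t\le1$. With $\ell_k^\pm=\ell\circ D_{\pm R^{-k}}$, we get
$$\ell_k^\pm(\gamma(t))\in[0.257,\,0.7]\qquad\text{whenever }R^{k-1}\le\pm t\le R^k.\tag{12}$$

Choose $k_0\ge0$ such that $|\ell_k^\pm|\le0.005$ on $[-1,1]^d$ for all $k>k_0$. Choose an integer $q>R^{k_0n_d}+1$. Both choices are independent of $M$. Put $k_1=\lceil(\log M)/H\rceil$.

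By pigeonholing, there is a set $A\subseteq B_M\cap q\mathbb Z^d$ on which each $\ell_k^\pm$ with $k_0<k\le k_1$ takes values, modulo $1$, in an interval of length $\frac14$, and for which
$$|A|\ge q^{-d}16^{-k_1}|B_M|\ge\tfrac1{16}q^{-d}M^{-3/H}|B_M| .$$

Suppose that $\gamma(t)\in a-a'+[-1,1]^d$ for distinct $a,a'\in A$. The first coordinate gives $|t|\le M\le R^{k_1}$. Some coordinate has absolute value at least $q-1$, so $|t|>R^{k_0}$. Hence (12) applies for some sign and some $k\in(k_0,k_1]$.

But by the choice of $A$ and $k_0$, the number $\ell_k^\pm(\gamma(t))$ is within $0.255$ of an integer. This contradiction shows that $A$ is free. Proposition 9 gives $\varepsilon(\mathcal C)\le3/(Hn_d)$. ∎

### 6.2. The upper bounds in Theorem 3

For both parts we may take $\mathcal C_0=\mathcal P\cup\mathcal P'$. The argument up to (13) is Pohoata's [P], included for completeness.

Fix a totally real number field $F\subset\mathbb R$ of degree $n\ge2$, with ring of integers $\mathcal O$. The degree can be arbitrarily large, as the fields $\mathbb Q(\cos(2\pi/m))$ show. Write $\|x\|$ for the largest absolute value of a conjugate of $x$. For a large integer $R$, put
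$$X=\{x\in\mathcal O:\|x\|\le R\},\qquad Y=\{y\in\mathcal O:\|y\|\le R^2,\ \operatorname{Tr}y=0\}.$$
Counting points in lattices of ranks $n$ and $n-1$ gives $|X||Y|\ge c_FR^{3n-2}$.

Let $(x,y)\ne(x',y')$ lie in $X\times Y$, and let $\lambda\in\{1,2\}$. The algebraic integer
$$z=y-y'-\lambda(x-x')^2$$
is nonzero. Indeed, if $x\ne x'$ its trace is negative, and if $x=x'$ it equals $y-y'$. Its norm is therefore at least $1$ in absolute value. Since $\|z\|\le10R^2$, we get $|z|\ge(10R^2)^{1-n}$.

So the set $\Sigma=\{(x/R,\,y/R^2):x\in X,\ y\in Y\}\subseteq[-1,1]^2$ satisfies
$$|p_2-p_2'-\lambda(p_1-p_1')^2|\ge(10R^2)^{-n}\qquad(p\ne p'\text{ in }\Sigma,\ \lambda=1,2).\tag{13}$$

Put $L=30(10R^2)^n$ and $M=3L$. We replace each point of $\Sigma$ by a vertical column of $L$ lattice points:
$$a(p,k)=\big(L+\lfloor Lp_1\rfloor,\ L^2+\lfloor L^2p_2\rfloor+4k\big)\in B_M\qquad(p\in\Sigma,\ 0\le k<L).$$
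Let $(p,k)\ne(p',k')$ and $(u,v)\in a(p,k)-a(p',k')+[-1,1]^2$. We claim that $v\ne\lambda u^2$ for $\lambda=1,2$.

If $p=p'$, this holds because $|u|\le1$ and $|v|\ge3$.

If $p\ne p'$, write $(\delta_1,\delta_2)=p-p'$. Then $|u-L\delta_1|\le2$ and $|v-L^2\delta_2|\le4L$. Since $|\delta_1|\le2$, we also have $|u^2-L^2\delta_1^2|\le12L$. By (13),
$$|v-\lambda u^2|\ge L^2(10R^2)^{-n}-4L-24L=2L>0 .$$

The claim shows that the points $a(p,k)$ are distinct and form a free set $A$. Its size is
$$|A|=L|X||Y|\ge c_F'M^{5/2-1/n}=c_F'M^{-1/2-1/n}|B_M| .$$
Proposition 9 gives $\varepsilon(\mathcal C)\le\frac14+\frac1{2n}$. Letting $n\to\infty$ completes the proof of Theorem 3. ∎

## References

[BM] M. Bardestani and K. Mallahi-Karai, *Polynomial configurations in sets of positive upper density over local fields*, arXiv:1701.06024.

[BP] B. B. Bruce and M. Pramanik, *Two-point patterns determined by curves*, arXiv:2304.02882.

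[CLS] S. S. Choudhary, C.-W. Liang and C.-Y. Shen, *A curved three-point pattern problem for fractal sets on the real line*, arXiv:2604.25561.

[HPVZ] Z. Hunter, C. Pohoata, J. Verstraëte and S. Zhang, *Large point-line matchings and small Nikodym sets*, arXiv:2601.19879.

[IZ] C. Itzykson and J.-B. Zuber, *The planar approximation. II*, J. Math. Phys. 21 (1980).

[KM] T. Kamae and M. Mendès France, *Van der Corput's difference theorem*, Israel J. Math. 31 (1978).

[KOS] B. Kuca, T. Orponen and T. Sahlsten, *On a continuous Sárközy-type problem*, Int. Math. Res. Not. 2023, no. 13, 11291–11315.

[KT] A. Khare and T. Tao, *On the sign patterns of entrywise positivity preservers in fixed dimension*, Amer. J. Math. 143 (2021).

[LZ] A. Logunov and D. Zakharov, *A fractal-like configuration of point-line pairs for the minimal distance problem*, preprint, 2025.

[M] P. Mattila, *Fourier Analysis and Hausdorff Dimension*, Cambridge University Press, 2015.

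[P] C. Pohoata, *The sharp exponent for the minimal distance problem*, arXiv:2607.20422.

[S] E. M. Stein, *Harmonic Analysis*, Princeton University Press, 1993.

[Z] J. Zhu, *A quadratic Roth theorem for sets with large Hausdorff dimensions*, J. Fractal Geom. 13 (2026), 185–205.
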